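\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\mathring\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Equations with degenerate differential forms]{Monge--Amp\`ere type
equations with degenerate differential forms: smooth solvability and
singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Ma proved analytic and numerical criteria for the smooth
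solvability of a Monge--Amp\`ere type equation whose coefficient is a
uniformly positive closed form. We extend both criteria to degenerate
coefficients. When the volume term is positive, they hold for all closed
positive forms in dimension at most four, and in every dimension for the
twisted $J$-equation with an arbitrary semipositive form. They do not hold
for all closed positive forms in high dimension. For each $j\ge4$, every
K\"ahler class in large dimension carries an equation
$\omega^n=\chi^j\wedge\omega^{n-j}+f\rho^n$, with $\chi\ge0$ closed and
$f>0$, which has a subsolution but no smooth solution. We also prove a
global Laplacian bound for the degenerate $J$-equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Monge--Amp\`ere type equations whose coefficients are
positive differential forms that may degenerate.

Let $(M,\rho)$ be a connected compact K\"ahler manifold of dimension
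$n\ge2$, let $[\omega_0]$ be a K\"ahler class, and put
$dd^c=\sqrt{-1}\partial\bar\partial$. Let
\[
\La=\sum_{j=1}^n\La^{[j]}=\Lo+f\frac{\rho^n}{n!}
\]
be a smooth closed real form, where $\La^{[j]}$ has bidegree $(j,j)$ and
$\Lo$ collects the terms with $j<n$. Fang and Ma \cite{FM} introduced the
equation
\begin{equation}\label{eq}
\big((1-\La)\wedge e^\omega\big)^{[n]}=0
\end{equation}
for a K\"ahler form $\omega\in[\omega_0]$. Their constant $\kappa$ is
absorbed in $\La$ here. Whenever we pose \eqref{eq}, we assume the
necessary identity $\int_M(1-\La)\wedge e^{\omega_0}=0$. Three cases are
classical.
\begin{enumerate}
\item A volume form $\La$ gives the equation solved by Yau \cite{Yau}.
\item A K\"ahler form $\La=\chi$ gives the $J$-equation. Its analytic
criterion is due to Song--Weinkove \cite{SW}, and its numerical criterion
to G.~Chen \cite{Ch} and Song \cite{So}.
\item Sums of powers of a K\"ahler form give the inverse $\sigma_j$ and
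generalized Monge--Amp\`ere equations; see \cite{FLM,Sz,DaP}.
\end{enumerate}

Positivity of forms is meant in the weak sense: a $(j,j)$-form is
\emph{positive} if it is nonnegative on every complex $j$-plane. It is
\emph{strictly positive} at a point if it dominates a positive multiple of
$\rho^j$ there.

\begin{defn}
A K\"ahler form $\omega$ is a \emph{subsolution} if
$((1-\La)\wedge e^\omega)^{[n-1]}$ is strictly positive everywhere. The
class $[\omega_0]$ is \emph{$[\La]$-positive} if
$\int_V(1-\La)\wedge e^{\omega_0}>0$ for every irreducible subvariety $V$
with $0<\dim V<n$.
\end{defn}

Theorems 1.7 and 1.10 of \cite{FM} state that smooth solvability, the
existence of a subsolution, and $[\La]$-positivity are equivalent under a
hypothesis called \textbf{H1}. It asks that $\Lo\ge0$, that
$\int_M\La^{[n]}\ge0$, and that $f>-\ep$ for a small constant $\ep$. It
also asks for \emph{uniform positivity}: for one fixed $k<n$, the component
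$\La^{[k]}$ is strictly positive everywhere and all lower components vanish.

Later work \cite{Lin,CNX,FLZZ,FM2} treats much more general polynomials, but
with coefficients that are powers of one K\"ahler form. For other
coefficients, \cite{FM2} records the theorems of \cite{FM}, with their
structural hypotheses, as the only known solvability results in this class.
The natural question is whether uniform positivity is needed at all: do the
criteria hold whenever $\Lo\ge0$ and $f>0$? We show that the answer is yes
for $n\le4$ and no for large $n$.

Some nondegeneracy is necessary, since \eqref{eq} has no K\"ahler solution
if $\La$ vanishes at a point. We use the following conditions.

\begin{defn}
$\La$ satisfies \textbf{A1} if $\Lo\ge0$ and, at each point, either $f>0$
or there are $k<n$ and $m>0$, depending on the point, with
\begin{equation}\label{A1}
\La^{[k]}\ge m\frac{\rho^k}{k!},\qquad f>-\frac{c_{n,k}\,m^{n/k}}{n+1},
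\qquad c_{n,k}=\binom{n-1}{k-1}\binom{n-1}{k}^{\frac{n-k}{k}}.
\end{equation}
We then let $k(p)$ be the least $k\le n$ such that $\La^{[k]}$ is strictly
positive at $p$.

A $(j,j)$-form is \emph{of holomorphic type} if it is locally a finite sum
of terms $g\sqrt{-1}^{j^2}s\wedge\bar s$, with $g>0$ smooth and $s$ a
holomorphic $j$-form. We say that $\La$ satisfies \textbf{A2} if, near each
point $p$ with $k(p)\ge5$, the components $\La^{[j]}$ with
$2\le j\le k(p)-2$ are of holomorphic type.
\end{defn}

The zero form and K\"ahler forms are of holomorphic type, and the class is
stable under sums, products and holomorphic pull-backs. Thus \textbf{H1},
with $\ep$ as in \eqref{A1}, implies \textbf{A1} and \textbf{A2}.

\begin{thm}\label{main}
Suppose that $\La$ satisfies \textbf{A1} and \textbf{A2} and that
$\int_M\La^{[n]}\ge0$. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{eq} has a smooth K\"ahler solution in $[\omega_0]$.
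\item The class $[\omega_0]$ contains a subsolution.
\item The class $[\omega_0]$ is $[\La]$-positive.
\end{enumerate}
The solution is unique. The equivalence of (2) and (3) does not require
\textbf{A2}.
\end{thm}

\begin{cor}
Let $\Lo\ge0$ and $f>0$. Then the three conditions are equivalent in each
of the following cases.
\begin{enumerate}
\item[(a)] $n\le4$.
\item[(b)] At each point, one of $\La^{[1]},\dots,\La^{[4]}$ is strictly
positive.
\item[(c)] $\Lo=\La^{[1]}+\La^{[n-1]}$.
\item[(d)] $\Lo$ is a polynomial, with nonnegative coefficients, in
pull-backs of K\"ahler forms by holomorphic maps.
\end{enumerate}
\end{cor}

In (a) and (c), nothing is assumed about where or how $\Lo$ degenerates.
The second main theorem shows that \textbf{A2} cannot be dropped in any
single degree $j\ge3$.

\begin{thm}\label{counter}
For each $j\ge3$ there is $n_j$ with the following property. If $n\ge n_j$,
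then for every $M$ and every K\"ahler class $[\omega_0]$ there is a smooth
closed $\La$, with $\Lo$ strongly positive and $f>0$, for which (2) and (3)
of Theorem \ref{main} hold and (1) fails. One can take
\begin{enumerate}
\item[(a)] $\Lo=\chi^j$ with $\chi$ a closed semipositive $(1,1)$-form, if
$j\ge4$;
\item[(b)] $\Lo=\La^{[1]}+\La^{[3]}$, if $j=3$.
\end{enumerate}
The class contains a solution with continuous potential which is a K\"ahler
form away from one point and is unbounded near that point.
\end{thm}

Our estimate in degree one needs no strict positivity, so it also applies
to the degenerate $J$-equation. Weak solutions of that equation were
constructed by Song--Weinkove \cite{SW2} on surfaces and by T\^o \cite{To}
in general. The point of the next result is the global upper bound.

\begin{thm}\label{degJ}
Let $\La=\chi$ be a smooth closed semipositive $(1,1)$-form with
$\int_M\chi^n>0$, and let $[\omega_0]$ be $[\chi]$-positive. Then
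$\omega^n=n\chi\wedge\omega^{n-1}$ has a solution $\omega\in[\omega_0]$,
in the sense of Bedford--Taylor, with $0\le\omega\le C\rho$ on $M$. It is a
smooth K\"ahler form where $\chi>0$.
\end{thm}

A few words on the proofs and their sources are in order. The operators $F$
and $\cP$ below come from \cite{FM}, and slightly negative volume terms go
back to \cite{Ch}. The $C^0$ estimate is that of B\l ocki \cite{Bl} and
Sz\'ekelyhidi \cite{Sz}. The new part of Theorem \ref{main} is the second
order estimate, where derivatives of $\La$ can no longer be bounded by
$\La$. We control them with Oleinik's inequality for semipositive matrix
functions, the matrix Fej\'er--Riesz theorem, and an eigenvalue inequality
(Lemma \ref{eigen}). We also prove a convexity inequality that is valid for
weakly positive forms (Lemma \ref{convex}).

The numerical part adapts known methods to degenerate forms. We use
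Lamari's duality \cite{La} in the convex form of Fu--Li--Zhang--Zhang
\cite{FLZZ}, together with their bound for the distance to the boundary of
the cone. We combine these with the Cauchy--Schwarz argument of Chiose
\cite{Chi} and Popovici \cite{Po}. The gluing and the induction follow
\cite{DP,BK,Ch,So}. Theorem \ref{counter} rests on a self-similar solution
with an isolated singularity, which we find by shooting.

Two questions remain open. We do not know whether \textbf{A2} is needed in
degree $j=2$. We also do not know the least dimension in which the criteria
fail. It is at least five, and we have not estimated $n_j$.

Part 1 proves the analytic criterion. Part 2 proves the numerical criterion
and Theorem \ref{degJ}. Part 3 proves Theorem \ref{counter}.

\part{Analytical Criterion}

\section{Preliminary set-up}

This section fixes notation. In Part 1 we allow $n=1$. Write
\[
\omega=\sqrt{-1}\sum A_{a\bar b}\,dz^a\wedge d\bar z^b,\qquad
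\Theta=\sum_{j\ge1}\sqrt{-1}^{j^2}\sum_{|I|=|J|=j}
\Theta_{I\bar J}\,dz^I\wedge d\bar z^J .
\]
We view a real form $\Theta$ as a Hermitian endomorphism of
$\bigwedge\C^n$. Then $\Theta\ge0$ means that $\xi^*\Theta\xi\ge0$ for all
decomposable $\xi$. For $A>0$ put
\[
F_\Theta(A)=\frac{(\Theta\wedge e^\omega)^{[n]}}{(e^\omega)^{[n]}}
=\tr\Big(\Theta\cdot{\textstyle\bigwedge}A^{-1}\Big),\qquad
dF_\Theta=-\tr(G_\Theta\,dA),\qquad \hat G_\Theta=A^{1/2}G_\Theta A^{1/2}.
\]
We omit the subscript when $\Theta=\La$, so \eqref{eq} reads $F=1$. If
$A=\operatorname{diag}(\lambda_i)$, $\mu_i=1/\lambda_i$ and
$\mu^I=\prod_{i\in I}\mu_i$, then
\begin{equation}\label{diag}
F_\Theta=\sum_I\Theta_{I\bar I}\mu^I,\qquad
(\hat G_\Theta)_{ii}=\sum_{I\ni i}\Theta_{I\bar I}\mu^I .
\end{equation}
Simultaneous diagonalization shows that $F_\Theta$ is convex and
nonincreasing when $\Theta\ge0$.

For a subspace $H$, define $F(A|_H)$ by restricting both $\La$ and $\omega$
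to $H$. Put
\[
\cP(A)=\max_{\dim H=n-1}F(A|_H).
\]
Assume $\Lo\ge0$. Then $\cP$ is continuous, convex and nonincreasing, and
the subsolution condition is $\cP<1$. Formula \eqref{diag}, in
$A$-orthonormal bases adapted to $H$, gives
\begin{gather}
0\le F(A|_H)\le\cP(A)\le F_{\Lo}(A)\qquad(\dim H<n),\label{restr}\\
\{v^*\hat Gv:|v|=1\}=\{F(A)-F(A|_H):\dim H=n-1\}.\label{GH}
\end{gather}
If $B\ge0$ has kernel $H$ and $A$ is Hermitian with $A|_H>0$, then
$A+tB>0$ for large $t$, and block inversion gives
\begin{equation}\label{limit}
\lim_{t\to\infty}F(A+tB)=F(A|_H).
\end{equation}
The limit is uniform on compact families in which $B$ has constant rank.

From now on, pointwise computations use $\rho$-normal coordinates in which
$A$ is diagonal and $\lambda_1\ge\dots\ge\lambda_n$. We write $\sigma_j$
for the $j$-th elementary symmetric function of $\mu$.

\begin{lem}\label{trace}
If $\Theta\ge0$, $|\Theta|_\rho\le C$ and $F_\Theta(A)\ge\frac12$, then for
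some $i$ we have $\tr G_\Theta\ge c\mu_i$ and $\mu_i\ge c$, where
$c=c(n,C)>0$.
\end{lem}
\begin{proof}
Some term $\Theta_{I\bar I}\mu^I$ is at least $2^{-n-1}$. Take $i=\max I$
in \eqref{diag}.
\end{proof}

\section{Convexity and degenerate coefficients}

Here we estimate the second variation of $F_\Theta$, including the terms in
which $\Theta$ is differentiated. Fix a complex matrix $B$ and put
\[
Q_\Theta=\partial_\zeta\partial_{\bar\zeta}\big|_{\zeta=0}
F_{\Theta(\zeta,0,\dots,0)}(A+\zeta B+\bar\zeta B^*).
\]
Let $Q^0_\Theta$ be the same expression with $\Theta$ frozen at the origin.
Set $Z=A^{-1/2}BA^{-1/2}$,
$\hat\Theta=(\bigwedge A^{-1/2})\Theta(\bigwedge A^{-1/2})$, and
\[
Y_\Theta=(Ze_1)^*\hat G_\Theta(Ze_1),\qquad
S_\Theta=\tfrac12\tr\big(\hat G_\Theta(ZZ^*+Z^*Z)\big).
\]
Let $D_Z$ be the derivation of $\bigwedge\C^n$ that extends $Z$. We have
$[D_Z,D_{Z'}]=D_{[Z,Z']}$ and
$\bigwedge(1+H)^{-1}=1-D_H+\frac12(D_{H^2}+D_H^2)+O(|H|^3)$. Hence
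$\tr(\hat\Theta D_H)=\tr(\hat G_\Theta H)$ and
\begin{align}
Q^0_\Theta&=\tr\big(\hat\Theta(D_{ZZ^*}+D_Z^*D_Z)\big),\notag\\
Q_\Theta&=Q^0_\Theta-2\operatorname{Re}\tr(\partial_{\bar1}\hat\Theta\cdot D_Z)
+\tr\partial_1\partial_{\bar1}\hat\Theta.\label{Q}
\end{align}
In the derivatives of $\hat\Theta$, the matrix $A$ is held fixed. With
$Z_0=Z(1-e_1e_1^*)$ we get
\begin{equation}\label{R}
Q^0_\Theta-Y_\Theta=\tr(\hat\Theta\mathcal R),\qquad
\mathcal R=D_{Z_0Z_0^*}+D_Z^*D_Z .
\end{equation}

\begin{lem}\label{convex}
If $\Theta\ge0$, then $Q^0_\Theta\ge S_\Theta$ and
$Q^0_\Theta\ge Y_\Theta$.
\end{lem}
\begin{proof}
Write $Z=H_1+\sqrt{-1}H_2$ with $H_1,H_2$ Hermitian. Then
$Q^0_\Theta-S_\Theta=\sum_r\tr(\hat\Theta D_{H_r}^2)$. This is nonnegative,
because $D_{H_r}$ has an orthonormal basis of decomposable eigenvectors.

For the second inequality we use the classical normal dilation of $Z_0$.
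On $\C^n\oplus\C^n$ let
\[
N_0=\begin{pmatrix}Z_0&Z_0^*\\Z_0^*&Z_0\end{pmatrix},\qquad
N=\begin{pmatrix}Z&Z_0^*\\Z_0^*&Z_0\end{pmatrix},\qquad
N_1=\begin{pmatrix}0&0\\Z_0^*&0\end{pmatrix}.
\]
The matrix $N_0$ is normal, and $N^*=N_0^*+ab^*$ for some vectors $a,b$.
Let $\Pi$ be the projection onto $\bigwedge(\C^n\oplus0)$. For $\xi$ in
this space, $D_N\xi=D_Z\xi+D_{N_1}\xi$ is an orthogonal sum. Since
$D_{N_1^*}\xi=0$, the commutator relation gives
$|D_{N_1}\xi|^2=\xi^*D_{Z_0Z_0^*}\xi$. Thus $\mathcal R=\Pi D_N^*D_N\Pi$.

Let $(v_i)$ be an orthonormal eigenbasis of $N_0$, with exterior products
$v_I$. Then $\mathcal R=\sum_I\xi_I\xi_I^*$, where
\[
\xi_I=\Pi D_{N^*}v_I=\Pi(c_Iv_I+a\wedge\iota_{b^*}v_I),\qquad c_I\in\C.
\]
The contraction $\iota_{b^*}v_I$ is decomposable, and if it is nonzero then
$v_I=v\wedge\iota_{b^*}v_I$ for some vector $v$. So every $\xi_I$ is
decomposable, and $\tr(\hat\Theta\mathcal R)\ge0$.
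\end{proof}

\begin{rem}
Proposition 4.3 in the arXiv version of \cite{FM} amounts to the stronger
inequality $\tr(\hat\Theta D_Z^*D_Z)\ge0$ for all complex $Z$. It holds for
strongly positive forms, but not for all weakly positive ones. Indeed, let
$n=4$ and $Z^*=e_1e_3^*+e_2e_4^*$. On $\bigwedge^2\C^4$ the range of
$D_Z^*D_Z$ is spanned by $e_1\wedge e_2$ and
$e_1\wedge e_4+e_3\wedge e_2$. This plane is not spanned by decomposable
vectors, so by duality some positive form pairs negatively with $D_Z^*D_Z$.
We use Lemma \ref{convex} instead, and we do not rely on the existence
theorems of \cite{FM}.
\end{rem}

\begin{lem}\label{coeff}
Let $\Theta$ be a smooth positive $(j,j)$-form and let $0<\ep\le1$. The
following hold with constants that are locally uniform on $M$ and
independent of $A$, $B$ and $\ep$.
\begin{enumerate}
\item[(a)] $Q_\Theta\ge(1-\ep)Y_\Theta-C\ep^{-1}\sigma_j$.
\item[(b)] If $j=1$, then
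$Q_\Theta\ge(1-\ep)Y_\Theta-C\ep^{-1}\mu_1-C(\tr G_\Theta)^{1/2}$.
\item[(c)] If $\Theta$ is of holomorphic type, then
$Q_\Theta\ge Y_\Theta-CF_\Theta$.
\end{enumerate}
In (a) and (b), $C$ depends on $\Theta$ only through its $C^4$ norm.
\end{lem}
\begin{proof}
(a) With $A$ fixed, $\hat G_\Theta$ is a semipositive matrix function on a
ball of fixed radius, with $C^2$ norm at most $C\sigma_j$. We recall the
proof of Oleinik's inequality. Diagonalize $\hat G_\Theta(0)$, with
eigenvalues $g_a$ and orthonormal eigenvectors $v_a$. Every $\phi\ge0$
satisfies $|d\phi(0)|^2\le C\|\phi\|_{C^2}\phi(0)$. Apply this to
$v^*\hat G_\Theta v$ for $v=v_a\pm v_b$ and $v=v_a\pm\sqrt{-1}v_b$. We get
$|v_a^*(\partial_{\bar1}\hat G_\Theta)v_b|^2\le C\sigma_j(g_a+g_b)$, and so
\[
|\tr(\partial_{\bar1}\hat G_\Theta\cdot Z)|^2\le C\sigma_jS_\Theta .
\]
The last term of \eqref{Q} is $O(\sigma_j)$, and
$Q^0_\Theta\ge(1-\ep)Y_\Theta+\ep S_\Theta$ by Lemma \ref{convex}. This
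proves (a).

(b) Restrict the matrix $\Theta$ to the real or the imaginary
$\zeta$-axis, with parameter $t$. Let $T(t)$ be its cubic Taylor polynomial.
For a uniform $C$, the matrix $T(t)+Ct^4$ is semipositive on all of $\R$.
This follows from Taylor's formula on a fixed interval, and from the size
of $Ct^4$ outside it. The matrix Fej\'er--Riesz theorem \cite[Chapter 6]{RR}
says that a matrix polynomial of degree $2r$ which is semipositive on $\R$
equals $s(t)s(t)^*$, with $s$ a matrix polynomial of degree at most $r$.
Here $r=2$. The coefficients of $s$ are bounded, since $|s(t)|^2\le C$ on
$[-1,1]$.

Let $H=B+B^*$ or $H=\sqrt{-1}(B-B^*)$, according to the axis. At $t=0$,
\[
\frac{d^2}{dt^2}\tr\big(\Theta(t)(A+tH)^{-1}\big)
=2\big|A^{-1/2}(s'-HA^{-1}s)\big|^2
+2\operatorname{Re}\tr\big((s'')^*A^{-1}s\big).
\]
Keep only the first row in the square, and use $G_\Theta=A^{-1}ss^*A^{-1}$.
The right side is then at least
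\[
2(1-\ep)\mu_1(HG_\Theta H)_{11}-C\ep^{-1}\mu_1-C(\tr G_\Theta)^{1/2}.
\]
Add the two inequalities and divide by four. The main term becomes
$(1-\ep)\mu_1(B^*G_\Theta B+BG_\Theta B^*)_{11}\ge(1-\ep)Y_\Theta$.

(c) By linearity we may take $\hat\Theta=g\,ss^*$ with $s$ holomorphic.
After moving a holomorphic factor into $s$, we have $g(0)=1$ and $dg(0)=0$.
Then \eqref{Q} becomes
\[
Q_\Theta=|\partial_1s-D_Zs|^2+\tr(\hat G_\Theta ZZ^*)+g_{1\bar1}|s|^2
\ge Y_\Theta-CF_\Theta.\qedhere
\]
\end{proof}

\section{Cone condition and almost positive volume forms}

We now isolate the negative part of $f$. We then bound the error terms in
Lemma \ref{coeff}(a). For $k<n$ and $m>0$ put
\[
\Psi_0=m\frac{\rho^k}{k!},\qquad
\Psi=\Psi_0-\frac{c_{n,k}\,m^{n/k}}{n+1}\frac{\rho^n}{n!}.
\]

\begin{lem}\label{neg}
If $\Lo\ge\Psi_0$ and $\cP(A)\le1$, then $F_\Psi\ge\frac12F_{\Psi_0}$,
$G_\Psi\ge\frac12G_{\Psi_0}$ and $Q^0_\Psi\ge Y_\Psi\ge0$.
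\end{lem}
\begin{proof}
Write $(\mu|i)$ for $\mu$ with $\mu_i$ deleted. The hypothesis gives
$m\sigma_k(\mu|i)\le1$. By the Newton--Maclaurin inequalities,
$c_{n,k}\sigma_{n-1}(\mu|i)\le\sigma_{k-1}(\mu|i)\sigma_k(\mu|i)^{(n-k)/k}$.
Hence
\begin{equation}\label{theta}
\sum_{|I|=k,\ I\ni i}m\mu^I\ge\vartheta:=c_{n,k}\,m^{n/k}\sigma_n
\qquad\text{for all }i.
\end{equation}
This proves the bounds on $F_\Psi$ and $G_\Psi$, and so $Y_\Psi\ge0$.

Put $t_I=\sum_{i\in I}Z_{ii}$. The diagonal entries of the operator in
\eqref{R} satisfy
$\mathcal R_{II}\ge|t_I|^2+\sum_{i\in I}(Z_0Z_0^*)_{ii}$, with equality for
$|I|=n$. Among the $k$-element sets containing $1$, let $I_0$ minimize
$|t_I|$. By \eqref{theta} and Cauchy--Schwarz,
\[
Q^0_{\Psi_0}-Y_{\Psi_0}\ge\vartheta\big(|t_{I_0}|^2+|Z_0|^2\big)
\ge\frac{\vartheta}{n+1}\big(|\tr Z|^2+|Z_0|^2\big).
\]
The right side is $Q^0-Y$ for the form $\Psi_0-\Psi$.
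\end{proof}

Assume \textbf{A1}. Near any given point we can write
\begin{equation}\label{split}
\La=\Psi+\La_+,\qquad \La_+\ge0,\qquad \La_+^{[n]}>0 .
\end{equation}
If $f>0$ at the point, we take $\Psi=\Psi_0=0$. Otherwise we decrease $m$
in \eqref{A1} slightly. The positive form $\tilde\La=\Psi_0+\La_+$ agrees
with $\La$ below the top degree. By Lemma \ref{neg},
\begin{equation}\label{compare}
F\le F_{\tilde\La}\le2F,\qquad G\ge\tfrac12G_{\tilde\La}>0
\qquad\text{on }\{\cP\le1\}.
\end{equation}

\begin{cor}\label{cone}
Assume \textbf{A1}. Then $F$ is convex and $G>0$ on $\{\cP\le1\}$. If
$\cP(A)\le1$ and $F(A)\le1$, then $\cP(A)<1$ and $\det A\ge c>0$. If also
$\int_M\La^{[n]}\ge0$, then a K\"ahler solution of \eqref{eq} is a
subsolution, and it is unique in its class.
\end{cor}
\begin{proof}
The first two assertions follow from \eqref{split}, \eqref{compare},
Lemma \ref{neg} and \eqref{GH}. So for a solution the set
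$\{\cP\le1\}=\{\cP<1\}$ is open and closed in $M$. It contains every point
where $f\ge0$, hence it is all of $M$. The segment between two solutions
lies in $\{\cP<1\}$. The difference of their potentials therefore solves a
linear elliptic equation without zeroth order term, and is constant.
\end{proof}

\begin{lem}\label{eigen}
Let $\Theta\ge0$ satisfy $|\Theta|_\rho\le C$ and
$\Theta^{[k]}\ge c\rho^k$. Suppose that $1\le F_\Theta(A)\le2$ and
$\lambda_1\ge1$. Then $\sigma_j\le C'\lambda_1\tr G_\Theta$ for all
$j\ge k-1$. If $k=4$, this also holds for $j=2$.
\end{lem}
\begin{proof}
We have $\sigma_k\le C$, and $\tr G_\Theta\ge c$ by Lemma \ref{trace}.
Maclaurin's inequalities bound $\sigma_j$ for $j\ge k$. Also
$\sigma_{k-1}\le C\lambda_1\sigma_k$.

Let $k=4$. We must bound $\mu_{n-1}\mu_n$. Take $i$ as in Lemma
\ref{trace}. If $i\le n-2$, then $\mu_{n-2}\ge c$, so
$\mu_{n-1}\mu_n\le C\lambda_1\sigma_4\le C\lambda_1$. If $i\ge n-1$, then
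$\tr G_\Theta\ge c\mu_{n-1}$. The term $I=\{n-3,\dots,n\}$ of \eqref{diag}
gives $\tr G_\Theta\ge c\mu_1^2\mu_{n-1}\mu_n^2$. Multiplying the last two
inequalities gives $\tr G_\Theta\ge c\mu_1\mu_{n-1}\mu_n$.
\end{proof}

\section{Continuity method}

This section passes from a subsolution to a solution.

\begin{prop}\label{C2}
Assume \textbf{A1} and \textbf{A2}. Let $\omega_0$ and
$\omega=\omega_0+dd^cu$ be subsolutions, with $\sup u=0$, and let $\omega$
solve \eqref{eq}. Then $|u|\le C$ and $\omega\le C\rho$, where $C$ depends
only on $(M,\rho,\La,\omega_0)$.
\end{prop}
\begin{proof}
Choose $\delta>0$ so that $\underline A=\omega_0-\delta\rho$ is a
subsolution. By \eqref{limit} there is $R$ such that
\begin{equation}\label{subR}
F(\underline A+Rvv^*)<1\qquad\text{whenever }|v|_\rho=1 .
\end{equation}
Hence $\omega$ is bounded at every point where $\omega\ge\underline A$.

The $C^0$ bound now follows as in \cite{Bl,Sz}. In a coordinate ball around
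a minimum point of $u$, let $w=u+\delta'|z|^2$ with $\delta'$ small. On the
lower contact set $\Sigma$ of $w$, with slopes bounded by a small constant,
we have $D^2w\ge0$, so $\omega\ge\underline A$. Thus
$\det D^2w\le C|dd^cw|^{2n}\le C$ on $\Sigma$. The
Alexandrov--Bakelman--Pucci inequality gives $|\Sigma|\ge c$. Since
$u\le\inf u+C$ on $\Sigma$ and $\|u\|_{L^1}\le C$, we get $|u|\le C$.

For the second order bound we use the test function of Guan--Li \cite{GL}.
Let $\log\lambda_1+e^{-Ku}$ attain its maximum at $p$. We may assume that
$\lambda_1(p)\ge1$. Put $B=\partial_1A$, $\ep=e^{Ku(p)}$ and $\cF=\tr G$.
By \eqref{compare} and Lemma \ref{trace}, $\cF\ge c$. We claim that
\begin{equation}\label{key}
Q\ge(1-\ep)Y-C\ep^{-1}\lambda_1\cF,
\end{equation}
with $C$ independent of $K$.

By compactness it suffices to prove this for $p$ near a fixed point $p_0$.
Use \eqref{split} there, and let $k=k(p_0)$. By \eqref{compare}, Lemma
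\ref{eigen} applies to $\tilde\La$, and $\sigma_j\le C$ for $j\ge k$. The
first derivatives of $\Psi$ vanish at $p$, so Lemma \ref{neg} gives
$Q_\Psi\ge Y_\Psi-C$, with $Y_\Psi\ge0$. Now apply Lemma \ref{coeff} to each
$\La_+^{[j]}$. Use (b) for $j=1$. If $k\ge5$, use (c) for $2\le j\le k-2$;
in these degrees $\La_+^{[j]}=\La^{[j]}$. In all other cases use (a) and
Lemma \ref{eigen}. The sum of these inequalities is \eqref{key}.

Let $Lv=\tr(G\cdot(v_{a\bar b}))$. Differentiate $F=1$ twice. Since
$\omega$ is closed, we get $LA_{1\bar1}=Q$ and $Be_1=\partial A_{1\bar1}$.
Hence $L\log A_{1\bar1}=\mu_1(Q-Y)$. The function
$\log(A_{1\bar1}/\rho_{1\bar1})+e^{-Ku}$ has a local maximum at $p$. So
$\mu_1\partial A_{1\bar1}=K\ep^{-1}\partial u$ there, which gives
$Le^{-Ku}=-K\ep^{-1}Lu+\ep\mu_1Y$. Therefore
\[
0\ge\mu_1\big(Q-(1-\ep)Y\big)-C\cF-K\ep^{-1}Lu
\ge\ep^{-1}(-C_1\cF-KLu).
\]
Convexity of $F$ and \eqref{subR} give $-Lu\ge\delta\cF-RG_{11}$. By
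\eqref{restr} and \eqref{GH}, $G_{11}\le\mu_1$. With $K=(C_1+1)/\delta$ we
obtain $c\le\cF\le KR\mu_1$. This bounds $\lambda_1(p)$, and hence $\omega$.
\end{proof}

\begin{thm}\label{analytic}
Assume \textbf{A1} and \textbf{A2}. If $\omega_0$ is a subsolution, then
$[\omega_0]$ contains a smooth solution of \eqref{eq} which is a
subsolution.
\end{thm}
\begin{proof}
Define $c_t$ by
$\int_M(1-\La)\wedge e^{\omega_0+t\rho}=c_t\int_M\rho^n/n!$. Then $c_0=0$,
and $c_t$ increases for $t\ge0$ because $\omega_0+t\rho$ is a subsolution.
For large $T$, the form $\omega_0+T\rho$ solves \eqref{eq} with $f$ replaced
by a positive function $g$. Keep $\Lo$ fixed. First deform $g$ linearly to
$f+c_T$ in the class $[\omega_0+T\rho]$. Then decrease $t$ to $0$, using
the density $f+c_t$ in the class $[\omega_0+t\rho]$.

All these densities are at least $\min(f,g)$. So \textbf{A1} and
\textbf{A2} hold along the path, one choice of $\Psi$ serves locally for
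the whole path, and the constants in Proposition \ref{C2} are uniform.

Consider the parameters for which there is a solution with $\cP<1$. The
linearization $v\mapsto((1-\La)\wedge e^\omega)^{[n-1]}\wedge dd^cv$ is
elliptic and of divergence form. It maps onto the top degree forms of
integral zero, so this set of parameters is open. By Proposition \ref{C2}
and Corollary \ref{cone}, the solutions take values in a compact subset of
$\{A>0,\ \cP<1\}$. There $F$ is convex and uniformly elliptic. The complex
Evans--Krylov theorem \cite{TWWY} and Schauder estimates bound all
derivatives, so the set is also closed.
\end{proof}

\part{Numerical Criterion}

\section{Construction of a current}

This section and the next prove the following statement, in which no
condition like \textbf{A2} appears.

\begin{thm}\label{num}
Let $\La\ge0$ be closed with $\La^{[n]}=0$, and let the K\"ahler class
$[\omega_0]$ be $[\La]$-positive. Suppose that
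$\int_M(1-\La)\wedge e^{\omega_0}\ge0$. If equality holds, suppose also that
some component of $\La$ is strictly positive at some point. Then
$[\omega_0]$ contains a subsolution.
\end{thm}

For every $V$, the number $(1+t)^{-\dim V}\int_V(1-\La)\wedge
e^{(1+t)\omega_0}$ is nondecreasing in $t$. So the hypotheses pass to
$(1+t)[\omega_0]$ for $t\ge0$. The values of $t$ for which this class
contains a subsolution form an open half-line. If its endpoint is
nonnegative, we replace $[\omega_0]$ by the class at the endpoint. It is
therefore enough to prove the theorem under the assumption
\begin{equation}\label{nef}
(1+t)[\omega_0]\text{ contains a subsolution }\omega_t
\text{ for every }t>0 .
\end{equation}

We treat two cases together.
\begin{enumerate}
\item[(I)] $W=M$, $\pi$ is the identity, and $\mathcal G=\cP$.
\item[(II)] $\pi:W\to V$ is a K\"ahler resolution of an irreducible proper
subvariety of positive dimension, and $\mathcal G=F_{\pi^*\La}$.
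\end{enumerate}
Let $d=\dim W$ and $\theta=\pi^*\omega_0$, and fix a K\"ahler form $\varpi$
on $W$. The sets $K_x=\{A>0:\mathcal G_x(A)<1\}$, $x\in W$, are open and
convex, and they are stable under adding semipositive forms. For a smooth
positive $(d-1,d-1)$-form $\Gamma$, put
\[
h(\Gamma)=\inf\Big\{\int_W\gamma\wedge\Gamma:\ \gamma\text{ smooth},\
\gamma(x)\in K_x\text{ for all }x\Big\}.
\]

\begin{prop}\label{current}
There are $\delta>0$ and a positive current
$T=\theta-\delta\varpi+dd^c\varphi_0$ such that
$\int_WT\wedge\Gamma\ge h(\Gamma)$ for all smooth $\Gamma\ge0$.
\end{prop}
\begin{proof}
Put $\La'=\pi^*\La$. In case (I) with vanishing total integral, subtract
from $\La'$ a nonzero nonnegative $(n,n)$-form. Choose it supported where a
component of $\La$ is strictly positive, and so small that \eqref{A1} holds
on its support. In all cases $v=\int_W(1-\La')\wedge e^\theta>0$.

By \eqref{nef} and \eqref{restr}, $\theta_t=\pi^*\omega_t+t\varpi$
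satisfies $\mathcal G(\theta_t)\le\max_M\cP(\omega_t)<1$. This holds where
$\pi$ is an immersion, and hence everywhere. So $\theta_t$ is a subsolution
for $\La_t=\La'+\ep_t\varpi$ if $\ep_t\in(0,t)$ is small. The form $\La_t$
satisfies \textbf{A1}, and it satisfies \textbf{A2} because $k(p)=1$. Write
$\Phi(\omega)=(1-\La_t)\wedge e^\omega$. As $t\to0$ we have
$v_t:=\int_W\Phi(\theta_t)\to v$, and
$0<\int_W\Phi(\theta_t)\wedge\varpi\le w$ for a constant $w$.

Let $\Gamma$ be strictly positive, with $dd^c\Gamma=0$ and
$\int_W\varpi\wedge\Gamma=1$. For small $t$, Theorem \ref{analytic} gives a
subsolution $\omega\in[\theta_t]$ with
$\Phi(\omega)^{[d]}=v_t\,\varpi\wedge\Gamma$. We claim that
\begin{equation}\label{depth}
\omega-s\varpi\in K,\qquad\text{where }
s=\frac{\Phi(\omega)^{[d]}}{\Phi(\omega)^{[d-1]}\wedge\varpi}.
\end{equation}
At a point, let $q(r)=\Phi(\omega-r\varpi)^{[d]}$. Let $[0,r_0)$ be the
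largest interval on which $\omega-r\varpi>0$, $\cP_{\La_t}<1$ and $q>0$. By
Corollary \ref{cone}, the first two conditions still hold at $r_0$. So
$q(r_0)=0$. On this interval $q''=\Phi^{[d-2]}\wedge\varpi^2\ge0$ by
\eqref{restr}. Hence $r_0\ge-q(0)/q'(0)=s$. This proves \eqref{depth}; in
case (II) we use $F_{\pi^*\La}<F_{\La_t}\le1$.

By \eqref{depth} and Cauchy--Schwarz,
\[
\int_W\theta_t\wedge\Gamma-h(\Gamma)\ge\int_Ws\,\varpi\wedge\Gamma
=v_t\int_W\frac{(\varpi\wedge\Gamma)^2}{\Phi(\omega)^{[d-1]}\wedge\varpi}
\ge\frac{v_t}{w}.
\]
Let $t\to0$ and put $\delta=v/w$. Then
$\ell(\Gamma):=\int_W(\theta-\delta\varpi)\wedge\Gamma\ge h(\Gamma)$ for all
strictly positive $\Gamma\in\ker dd^c$.

The function $h$ is nonnegative, concave, monotone and homogeneous. So
$\{(\Gamma,a):\Gamma>0,\ a<h(\Gamma)\}$ is open and convex. It misses the
graph of $\ell|_{\ker dd^c}$. By the Hahn--Banach theorem, it misses a
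closed hyperplane containing this graph. The hyperplane is not vertical,
because $\varpi^{d-1}\in\ker dd^c$. It is therefore the graph of a current
$T\ge h$. Finally, $T-(\theta-\delta\varpi)$ annihilates $\ker dd^c$, so it
is $dd^c$-exact, as in \cite{La}.
\end{proof}

\section{Completing the induction}

We keep the assumption \eqref{nef}, and first smooth the current $T$.

\begin{lem}\label{glue}
Every proper analytic subset $E\subset W$ lies in a proper analytic subset
$E'$ with the following property. If $\psi$ is smooth near $E'$ and
$\theta+dd^c\psi\in K$ off $E$, then there is $v\in C^\infty(W)$ with
$v=\psi$ near $E$ and $\theta+dd^cv\in K$ on $W\setminus E$.
\end{lem}
\begin{proof}
Denote the constant of Proposition \ref{current} by $3\delta$. Add to
$\varphi_0$ a small multiple of a quasi-plurisubharmonic function with
logarithmic poles on $E$ \cite[Lemma 2.1]{DP}. This gives $\varphi$ and
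$c_0>0$ with
\[
\theta-2\delta\varpi+dd^c\varphi\ge T,\qquad
\varphi\le c_0\log\operatorname{dist}(\cdot,E)+C .
\]

\emph{Local smoothing.} Fix $\eta>0$. Lemma \ref{trace}, applied on
hyperplanes in case (I), shows that
$\mathcal G_y(A+\eta\varpi)\le1-c(\eta)$ for $A\in K_y$. In a chart,
$\mathcal G_x(A)$ is Lipschitz in $x$, uniformly for $A\ge\eta\varpi$. So we
can choose finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$,
with the $U_i''$ covering $W$, such that
$K_y+\frac\delta2\varpi(x)\subset K_x$ for $x,y\in U_i$. The closed convex
hull $K_i$ of $\bigcup_{y\in U_i}K_y$ then satisfies
$K_i+\delta\varpi(x)\subset K_x$.

Choose $g_i$ with $dd^cg_i=\theta-2\delta\varpi$ and
$\phi_i=\varphi+g_i\le0$. For every constant strictly positive
$(d-1,d-1)$-form $\Gamma$, Proposition \ref{current} gives
\[
dd^c\phi_i\wedge\Gamma\ge\inf_{A\in K_i}A\wedge\Gamma .
\]
These linear inequalities pass to the continuous functions
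$\phi_{i,r}(x)=\sup_{B_i(x,r)}\phi_i$ and to their mollifications. For a
smooth function they say that the complex Hessian lies in $K_i$. Put
\[
\varphi_{i,r}=\phi_{i,r}-g_i=\sup_{B_i(x,r)}\varphi+O(r).
\]
Take smooth $\eta_i\le0$, equal to $0$ on $U_i''$ and to $-1$ near
$\partial U_i'$. Fix $\tau>0$ with $\tau\,dd^c\eta_i\ge-\delta\varpi$. Then
$\varphi_{i,r}+\tau\eta_i$ can be approximated on $\overline{U_i'}$, with
error at most $r$, by a smooth $v_i$ with $\theta+dd^cv_i\in K$.

\emph{Comparison of charts.} Choose $a>1$ so that
$B_i(x,r)\subset B_k(x,ar)$ on overlaps. Since $\phi_{k,r}\le0$ is convex in
$\log r$, for a fixed small $R$ we have
\[
\phi_{k,ar}-\phi_{k,r}\le\frac{|\phi_{k,ar}|\log a}{\log(R/ar)}.
\]
Hence, for fixed $c$ and $C_0$, uniformly as $r\to0$,
\begin{equation}\label{charts}
\varphi_{i,r}(x)\ge c\log r-C_0\quad\Longrightarrow\quad
\varphi_{k,r}(x)\ge\varphi_{i,r}(x)-c\log a-o(1).
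\end{equation}
Fix $c\in(0,c_0)$ with $c\log a<\tau/2$. Let $E'$ be the set where the
Lelong number of $\varphi$ is at least $c$. It is analytic by Siu's theorem.

\emph{Gluing.} Let $O$ be a neighborhood of $E'$ such that $\psi$ is
defined near $\overline O$. The continuous functions
$(\phi_{i,R}-\phi_{i,r})/\log(R/r)$ decrease to the Lelong number as
$r\downarrow0$. By compactness, $\varphi_{i,r}-c\log r\to+\infty$ uniformly
on $\overline{U_i'}\setminus O$.

For small $r$, consider $v_i$ on $U_i'$ and $\psi+c\log r$ on $O$. The last
function is less than some $v_k$ at each point of $\partial O$, and it
exceeds all $v_i$ near $E$. Let $x\in\partial U_i'\cap U_k''$ and
$C_0=\sup_O|\psi|+1$. If the hypothesis of \eqref{charts} holds, then
$v_i(x)<v_k(x)-\tau/4$. Otherwise $x\in O$ and $v_i(x)<\psi(x)+c\log r-1$.
So a regularized maximum of these functions \cite[I.5.18--19]{De} is smooth
on $W$. Its complex Hessian dominates a convex combination of theirs.
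Subtracting $c\log r$ gives $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{num}]
We claim that near each proper analytic subset $V\subset M$ there is a
smooth $\psi$ with $\omega_0+dd^c\psi>0$ and $F(\omega_0+dd^c\psi)<1$. We
argue by induction on $d=\dim V$. For $d=0$, a large multiple of $|z|^2$
works.

Let $d>0$. Let $S$ be the union of the singular set of $V$ and its
components of lower dimension. For each $d$-dimensional component $V_a$,
take a resolution $\pi_a$ which is an isomorphism over $V_a\setminus S$.
Let $E_a'$ be given by Lemma \ref{glue} for $E_a=\pi_a^{-1}(S)$. The
induction hypothesis gives $\psi$ near $S\cup\bigcup_a\pi_a(E_a')$. By
\eqref{restr}, Lemma \ref{glue} applies to each $\pi_a^*\psi$. The resulting
functions descend to $V$, and extend to a smooth function $v$ on $M$ that
equals $\psi$ near $S$. On $V\setminus S$, the restriction of
$\omega_0+dd^cv$ to $TV$ is positive and has $F<1$.

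Now add $N\sum_i\vartheta_i^2|\mathbf g_i|^2$ to $v$. Here the
$\mathbf g_i$ are local holomorphic submersions defining $V\setminus S$.
The $\vartheta_i$ are cutoffs whose nonvanishing sets cover $V$ outside a
small neighborhood of $S$. At points of $V$ this adds a semipositive form.
Outside that neighborhood its kernel is $TV$. By \eqref{limit}, for large
$N$ the two required inequalities hold on $V$, hence near $V$. This proves
the claim.

Finally apply Lemma \ref{glue} in case (I), with $E=\emptyset$ and with
$\psi$ given by the claim for $V=E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{cone} gives uniqueness and (1)$\Rightarrow$(2). Theorem
\ref{analytic} gives (2)$\Rightarrow$(1), and \eqref{restr} gives
(2)$\Rightarrow$(3). For (3)$\Rightarrow$(2), apply Theorem \ref{num} to
$\Lo$. Its total integral is $\int_M\La^{[n]}\ge0$. If this vanishes, then
$f\le0$ somewhere, and \textbf{A1} provides a strictly positive component
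of $\Lo$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degJ}]
By Theorem \ref{num} we may assume that $\omega_0$ is a subsolution. It is
then a subsolution for $\chi_t=(1-t)\chi+t\omega_0/n$, uniformly in
$t\in[0,1]$. For $t>0$, Theorem \ref{analytic} gives a solution $\omega_t$
for $\La=\chi_t$. Repeat the proof of Proposition \ref{C2}. Since
$\chi_t\ge0$, the bound $\cF\ge c$ follows directly from Lemma \ref{trace},
and \eqref{key} from Lemma \ref{coeff}(b). Neither uses a lower bound for
$\chi_t$. So the normalized potentials are bounded and $\omega_t\le C\rho$,
uniformly in $t$. A subsequence of the potentials converges uniformly, and
the limit solves the equation by Bedford--Taylor continuity. The equation
also gives $\omega_t\ge\chi_t$. Hence the Evans--Krylov and Schauder
estimates are uniform on compact subsets of $\{\chi>0\}$.
\end{proof}

\part{Singular Solutions}

\section{A self-similar solution}

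This section constructs the local model for Theorem \ref{counter}. Apart
from $F$, auxiliary letters are assigned new meanings in this part. Fix
$j\ge4$, and put $l=j-1$ and $n=l+d$ with $d$ large. For
$(y,z)\in\C^l\times\C^d$ let $\sigma=|y|^2$, $\tau=|z|^2$, and
\[
p=d+1,\quad N=p+l,\quad b=\frac Np,\quad \nu=\frac1{d-1},\quad
X=\tau\sigma^{-N}=e^{bs}.
\]
A function or form has \emph{weight} $a$ if its pull-back by
$(y,z)\mapsto(e^{t/(2p)}y,e^{bt/2}z)$ is $e^{at}$ times itself. The volume
form $dV=(dd^c(\sigma+\tau))^n/n!$ has weight $l/p+db=n$. For $\ep\ge0$ put
\begin{gather*}
g=X-\ep X^2+\ep^2X^3,\qquad
h=\frac{\nu p^j}{b}\,\sigma^{jp-l}
\Big(X-\frac{\ep X^2}2+\frac{\ep^2X^3}3\Big),\\
\Theta=\frac{(dd^c\sigma)^l}{l!}\wedge dd^ch .
\end{gather*}
For $p>4l$, $h$ is a polynomial in $\sigma$ and $\tau$ divisible by
$\sigma\tau$. It is plurisubharmonic in $z$, because $g>0$ and $dg/dX>0$.
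So $\Theta$ is a smooth closed positive form of weight $j$.

\begin{prop}\label{model}
For every large $d$ there are constants $\ep,f>0$ and a positive function
$u$ of weight one, smooth and strictly plurisubharmonic on
$\C^n\setminus\{0\}$, such that $F_{\Theta+f\,dV}(dd^cu)=1$.
\end{prop}

Such a function is continuous at the origin. It satisfies
$u(0,z)=c|z|^{2/b}$ with $b>1$, so $dd^cu$ is unbounded.

\subsection{Reduction to an ordinary differential equation}
Take $u=\sigma^pU(s)$ and put $x=U'/U$, where a prime denotes $d/ds$. In the
variables $t_1=p\log\sigma$ and $t_2=b^{-1}\log\tau$ we have
$u=e^{t_1}U(t_2-t_1)$. So $u$ is strictly plurisubharmonic where $U>0$,
$0<x<1$ and $x'>0$. The usual formulas for radial functions give
\begin{align*}
(dd^cu)^n/n!&=p^jb^{-d-1}\sigma^{-l}\tau^{-d}\,
u^n(1-x)^{l-1}x^{d-1}x'\,dV,\\
(\Theta\wedge e^{dd^cu})^{[n]}&=b^{-d-1}\tau^{-d}\,
\partial_{t_2}\big(u_{t_2}^{d-1}h_{t_2}\big)\,dV .
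\end{align*}
With $f=p^jb^{-d-1}\eta$ and $\eta\ge0$, the equation becomes
\begin{equation}\label{ode}
U^n(1-x)^{l-1}x^{d-1}x'=\nu\big(g\,(U')^{d-1}\big)'+\eta X^d .
\end{equation}
Put $E=gU^{-j}$, $J=\eta X^dU^{-n}$, $\Gamma=g'/g$ and
$D=x(1-x)^{l-1}-E$. Then
\begin{equation}\label{sys}
Dx'=Ex(x+\nu\Gamma)+Jx^{2-d},\qquad E'=(\Gamma-jx)E,\qquad J'=(db-nx)J .
\end{equation}
With $Y=\ep X$ we have $\Gamma/b=1-Y(1-2Y)/(1-Y+Y^2)$. We assume
$b\le1.01$. Then
\begin{equation}\label{Gamma}
0.8\le\Gamma\le3.2,\qquad\text{and}\qquad
b-2\ep X\le\Gamma\le b-\tfrac12\ep X\quad\text{if }\ep X\le\tfrac14 .
\end{equation}

To start the solution at $X=0$, put $\beta=X/U'$ and $w=U''/U'=x+x'/x$.
Equation \eqref{ode} reads
\begin{equation}\label{w}
(U-U')^{l-1}(Uw-U')=(g/X)\,\beta\,(w+\nu\Gamma)+\eta\beta^d .
\end{equation}
This determines $w$ as a rational function of $(X,U,\beta)$. At $X=0$ and
$U=1$ it gives $w=(\nu b\beta+\eta\beta^d)/(1-\beta)$, which equals $b$ at a
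unique $\beta_0\in(0,1)$. Consider the system
\[
bX\frac{dU}{dX}=\frac X\beta,\qquad bX\frac{d\beta}{dX}=(b-w)\beta .
\]
Its Jacobian in $(U,\beta)$ at $(0,1,\beta_0)$ has one zero and one negative
eigenvalue. By the Briot--Bouquet theorem it has a unique solution analytic
in $X$ with $U(0)=1$ and $\beta(0)=\beta_0$, depending continuously on
$(\ep,\eta)$. The corresponding $u$ is smooth and strictly
plurisubharmonic near $\{z=0,\ y\ne0\}$.

For small $X>0$ we have $D>0$. Continue the solution as long as $D>0$. Then
$x$ increases in $(0,1)$; let $x_+$ be its limit. We call the solution
\emph{short} if it ends at a finite $s$. Otherwise we call it
\emph{trapped} if $x_+<1$, and \emph{critical} if $x_+=1$.

\begin{lem}\label{trap}
Let $x_*\in[0.9,1)$, and assume $nx_*>db$ if $\eta>0$. There is
$L=L(j,d,x_*)$ such that the solution is trapped if at some time
\begin{equation}\label{region}
x>x_*\qquad\text{and}\qquad(1-x)^l>L(E+J).
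\end{equation}
For $\eta=0$ and $x_*=0.9$, $L$ depends only on $j$. Conversely, a trapped
solution with $x_+>x_*$ eventually satisfies \eqref{region}.
\end{lem}
\begin{proof}
For $x>x_*$, \eqref{sys} and \eqref{Gamma} give $(E+J)'\le-c(E+J)$. This
proves the converse. If \eqref{region} holds with $L\ge3$, then
$D\ge\frac12(1-x)^{l-1}$, so $((1-x)^l)'\ge-C(E+J)$. Take $L\ge C/c$. Then
$(1-x)^l-L(E+J)$ is nondecreasing from that time on. So $1-x$ and $D$ stay
bounded below.
\end{proof}

\begin{lem}\label{gain}
Let $\ep_0>0$ be small in terms of $j$, let $d$ be large in terms of $j$ and
$\ep_0$, and let $\eta=0$. Then $x_+>0.9$ for all $\ep\in[0,\ep_0]$, and the
solution with $\ep=\ep_0$ is trapped.
\end{lem}
\begin{proof}
Here $c$ and $C$ depend only on $j$. With $x$ as the variable,
\begin{equation}\label{Ex}
\frac{dE}{dx}=\frac{(\Gamma-jx)D}{x(x+\nu\Gamma)},\qquad
\frac{d\log X}{dx}=\frac{bD}{Ex(x+\nu\Gamma)} .
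\end{equation}
Let $x_1=1/(10j)$ and assume $4\nu\le x_1$. For $x\le x_1$ we have
$E'\ge0.7E$ and $E\le x$. Also $D$ cannot reach zero there, because
$dD/dx>0$ when $D=0$. So the solution reaches $x_1$. On $(0,x_1]$ we have
$dE/dx\ge D/x$. Hence $d(xE)/dx\ge0.9x$ and $E\ge x/3$. It follows that
$0\le\log U=\int x\,ds\le3\int E\,ds\le1$. Since $g=EU^j$, we conclude that
$c\le X\le C$ at $x_1$.

The function $E_0=x(1-x)^l/(1+\nu)$ solves the first equation of \eqref{Ex}
with $\Gamma$ replaced by $1$. Subtract the two equations and use the
integrating factor $W=(x+\nu)^{-j}(1+\nu/x)^{-1/\nu}$. This gives
\begin{equation}\label{int}
W\,(E-E_0)=\int_0^x\frac{(1+j\nu)\,WD}{(x+\nu)(x+\nu\Gamma)}\,
(\Gamma-1)\,dx .
\end{equation}
For $1/\nu\ge j+2$ we have $W\le Cx^2$, so the fraction lies in $(0,C]$.
Also $W\ge c$ on $[x_1,1]$. By \eqref{Gamma} and $0<b-1\le l\nu$, we get
$|E-E_0|\le C(\ep+\nu)$ at $x_1$.

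For $(\ep,\nu,b)=(0,0,1)$, the system \eqref{Ex} has the solutions
$E=x(1-x)^l$, $X=\text{const}\cdot x/(1-x)$. It is regular along them on
$[x_1,0.95]$. By continuous dependence, for small $\ep$ and $\nu$ our
solution exists on this interval, and there $D\ge c$ and $c\le X\le C$. This
proves the first assertion.

Now let $\ep=\ep_0$. For $x\ge0.95$, and as long as $\ep X\le\frac14$,
\eqref{Gamma} and \eqref{int} give $W(E-E_0)\le C\nu-c\ep$. So
$E-E_0\le-c\ep$ if $d$ is large. Hence $(1-x)^l\ge c\ep$ and $D\ge c\ep$,
and the solution continues until $\ep X=\frac14$. In this range
$E'/E\le b-3.6\le-2b$, so $E\le CX^{-2}$. At the time when $\ep X=\frac14$
we therefore have $E\le C\ep^2$ and $(1-x)^l\ge c\ep$. For small $\ep_0$,
Lemma \ref{trap} applies.
\end{proof}

\subsection{Proof of Proposition \ref{model}}
Fix $\ep_0$ and $d$ as in Lemma \ref{gain}. We consider only
$\ep\in[0,\ep_0]$, and $\eta\ge0$ so small that $x_+>0.9$ for all such
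$\ep$. We need three facts.

\emph{Being short is an open condition.} A short solution ends with $D=0$
and $E>0$. With $x$ as the variable, the system \eqref{sys} is regular at
the endpoint. There $dD/dx=(1-x)^{l-2}(1-lx)<0$, so $D$ also vanishes for
nearby parameters.

\emph{For fixed $\eta$, being trapped is open in $\ep$.} If $\eta>0$, a
trapped solution has $nx_+>db$. Otherwise $J$ would increase, which is
impossible because $x'\ge J$. So Lemma \ref{trap} applies for all $\eta$.

\emph{For $\ep=0$ the solution is not trapped.} Initially $w$ is close to
$b>1$. Suppose there is a first time at which $w=1$. Then $(U-U')'=0$ and
$\beta'>0$ there. Differentiating \eqref{w} gives
\[
x^{-1}U^lD\,w'=(1+\nu b+d\eta\beta^{d-1})\beta'>0,
\]
which contradicts $w'\le0$. So $w>1$ throughout, that is, $x'>x(1-x)$.

Consequently, if some $\ep$ gives a trapped solution for a given $\eta$,
then a boundary point of the set of such $\ep$ gives a critical solution.
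Apply this first with $\eta=0$, using Lemma \ref{gain}. Trapped solutions
close to the critical one have $x_+$ close to $1$, so one of them has
$nx_+>db$. By Lemma \ref{trap}, it stays trapped for small $\eta>0$. Hence
there is a critical solution with $\eta>0$.

It remains to study this solution near $y=0$. Put $\xi=1-x$, so that
$\xi\to0$ and $J'/J=-l/p+n\xi$. Since $E\le Ce^{-0.4s}$ and $l/p\le0.01$, we
have $E=o(J)$. From $\xi^{l-1}x'\ge Dx'\ge J$ we get
$\xi^l\ge l\int_s^\infty J\sim pJ$. So $D\sim\xi^{l-1}$, and \eqref{sys}
gives
\[
\xi^{l-1}x'\sim J,\qquad \xi^l\sim pJ,\qquad x'/\xi\to1/p .
\]
The last limit excludes $x'>x(1-x)$, so $\ep>0$. It also shows that $\xi$ is
integrable at $+\infty$. Hence $Je^{ls/p}$, $\xi e^{s/p}$ and $V=Ue^{-s}$
have positive limits.

Regard $V$ as a function of $r=e^{-s/p}=\sigma\tau^{-1/N}$, so that
$u=\tau^{1/b}V(r)$. Then
\[
rV_r=p\,\xi V,\qquad 1+rV_{rr}/V_r=p\,(x'/\xi+\xi)\to1 .
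\]
So $V_r$ has a positive limit and $rV_{rr}\to0$ as $r\to0$. This means that
$y\mapsto V(|y|^2)$ is $C^2$. Therefore $u\in C^2(\C^n\setminus\{0\})$. By
continuity $u$ is plurisubharmonic and solves \eqref{eq} there. In
particular $(dd^cu)^n/n!\ge f\,dV$, so $dd^cu>0$ and the equation is
elliptic at $u$. Elliptic regularity shows that $u$ is smooth. \qed

\section{Counterexamples on compact manifolds}

We first show that the singularity survives perturbations of higher weight.

\begin{lem}\label{perturb}
Let $\Xi=\sum_i\Xi^{[i]}$ be a real form with polynomial coefficients.
Suppose that each $\Xi^{[i]}$ is a sum of terms of weight greater than $i$.
Then near the origin there are a smooth function $\tilde f>0$ and a
continuous function $\tilde u$, smooth off the origin, such that off the
origin
\[
\tfrac12dd^cu\le dd^c\tilde u\le2\,dd^cu,\qquad
F_{\Theta+\Xi+\tilde f\,dV}(dd^c\tilde u)=1 .
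\]
\end{lem}
\begin{proof}
The dilations identify $\C^n\setminus\{0\}$ with $\R\times\Sigma$, where
$\Sigma=\{u=1\}$ and $t=\log u$. Let $-L$ be the linearization of
$F_{\Theta+f\,dV}$ at $u$. Then $P=uL$ is elliptic and translation
invariant. Its indicial family $P(\zeta)=e^{-\zeta t}Pe^{\zeta t}$ on
$C^\infty(\Sigma)$ therefore has a meromorphic inverse; see \cite{LM}. For
$\phi\in C^\infty(\Sigma)$, the function
\[
v=\operatorname*{Res}_{\zeta=a}\
k!\,(\zeta-a)^{-k-1}e^{\zeta t}P(\zeta)^{-1}\phi
\]
solves $Pv=t^ke^{at}\phi$. Say that a function has \emph{order $a$} if it is
$e^{at}$ times a polynomial in $t$ with coefficients in $C^\infty(\Sigma)$.
We have shown that every function of order $a$ equals $Lv$ for some $v$ of
order $a+1$.

The error $F_{\Theta+\Xi+f\,dV}(dd^cu)-1$ is a sum of terms whose orders are
positive multiples of $1/(2p)$. Adding a term $v$ of order $a+1>1$ to the
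potential changes the asymptotic expansion of the error by $-Lv$, plus terms
of order greater than $a$. So we can remove the error one order at a time.
Borel summation gives $\tilde u=u+\sum v_a$ whose error $\mathcal E$ is
$O(e^{at})$ as $t\to-\infty$, for every $a$ and with all derivatives.

Put $\tilde f=f-\mathcal E\det(\tilde u_{a\bar b})$. The determinant and the
Euclidean coordinate vector fields grow at most exponentially in $|t|$, with
all derivatives. Hence $\tilde f-f$ extends smoothly to the origin and
vanishes there to infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H=\sigma^{jp-l}(X+X^3)$. Then $h_{z\bar z}\ge cH/\tau$,
$|h_{y\bar z}|\le CH/\sqrt{\sigma\tau}$ and $|h_{y\bar y}|\le CH/\sigma$.
Hence
\begin{equation}\label{hlow}
dd^ch\ge-C(H/\sigma)\,dd^c\sigma,
\end{equation}
and $H/\sigma\to0$ at the origin.

\emph{Local example for $j\ge4$.} By \eqref{hlow}, $\chi=dd^c(\sigma+h)$ is
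semipositive near the origin. We have $\chi^j/j!=\Theta+\Xi$, where each
term of $\Xi$ contains at least two factors $dd^ch$ and so has weight
greater than $j$. Lemma \ref{perturb} gives a singular local solution
$dd^cu_*$, $u_*=\tilde u$, for $\Lo=\chi^j/j!$.

\emph{Local example for $j=3$.} Start from the model with $l=3$, and put
$\tilde h=h+\sigma^{3p}+\tau^4$. We claim that $\tilde h$ is
plurisubharmonic near the origin. Fix a large $X_0$. Where $X\le X_0$ we
have $H=o(\sigma^{3p})$, so \eqref{hlow} gives the claim.

Now let $X\ge X_0$. The only negative monomial of $\tilde h$ is a multiple
of $\sigma^{2p-9}\tau^2$. It is at most $C/X_0$ times
$\sigma^{p-12}\tau^3$, and it is $o(\sigma^{3p}+\tau^4)$. The exponent
vector of $\sigma^{p-12}\tau^3$ is proportional to neither that of
$\sigma^{3p}$ nor that of $\tau^4$. So $\tilde h$ is convex and increasing
in $(\log\sigma,\log\tau)$ there, which proves the claim.

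Let $\beta_i=dd^c|y_i|^2$ and
$\Theta_3=\beta_2\wedge\beta_3\wedge dd^c\tilde h$. All terms of $\Theta_3$
have weight greater than $3$, and $\beta_1\wedge\Theta_3-\Theta$ has weight
greater than $4$. Apply Lemma \ref{perturb} with
$\Theta+\Xi=\Theta_3+\beta_1\wedge\Theta_3$. Since $\beta_1^2=0$,
\[
(1-\beta_1-\Theta_3-\tilde f\,dV)\wedge e^{\beta_1}
=1-\Theta_3-\beta_1\wedge\Theta_3-\tilde f\,dV .
\]
So $u_*=\tilde u+|y_1|^2$ gives a singular local solution for
$\Lo=\beta_1+\Theta_3$.

\emph{Extension to $M$.} Place the local example in a chart centered at a
point $o\in M$. For any small ball $B$ around $o$ there is a closed
semipositive form $\omega_B\in[\omega_0]$ that vanishes near $o$ and is
strictly positive outside $B$. To obtain it, take a local potential of
$\omega_0$ with a strict minimum at $o$, and form its regularized maximum
with a constant.

Let $\vartheta$ be a cutoff equal to $1$ near $\overline B$ and supported in
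the domain of the example. In both cases $\Lo$ is a sum of products of
semipositive forms $dd^c\phi$. Replace each factor by
$dd^c(\vartheta\phi)+C\omega_B$, with $C$ large. This gives a closed
strongly positive form $\Lo$ on $M$ of the required type. It is unchanged
on a smaller ball $B'$.

Put $\omega=dd^c(\vartheta u_*)+C'\omega_{B'}$. For large $C'$, this form is
K\"ahler on $M\setminus\{o\}$ and satisfies $F_{\Lo}(\omega)<1$ there. On
$B'$ this follows from monotonicity, and outside $B'$ from the size of
$C'$. Define
\[
\La^{[n]}=\big((1-\Lo)\wedge e^\omega\big)^{[n]} .
\]
It equals $\tilde f\,dV$ near $o$, so it is a smooth positive volume form on
$M$. Divide $\omega$ by $C'$ and each $\La^{[i]}$ by $(C')^i$. Then
$\omega\in[\omega_0]$, and $\omega$ solves \eqref{eq} off $o$.

\emph{Conclusion.} The current $\omega$ has continuous potentials. On a
resolution of any subvariety $V$, its Bedford--Taylor powers put no mass on
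proper analytic subsets. Hence
\[
\int_V(1-\La)\wedge e^{\omega_0}
=\int_{V_{\rm reg}\setminus\{o\}}(1-\La)\wedge e^{\omega}.
\]
This is zero for $V=M$, and by \eqref{restr} it is positive for
$0<\dim V<n$. So (3) holds, and Theorem \ref{num} gives (2).

Suppose that $\omega+dd^cv$ were a smooth K\"ahler solution. Then $v$ is
continuous on $M$. On the connected manifold $M\setminus\{o\}$ it solves a
linear elliptic equation without zeroth order term. It attains its maximum
or its minimum there, so it is constant by the strong maximum principle.
This is impossible, because $\omega$ is unbounded near $o$.
\end{proof}

\end{document}
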